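\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\red}[1]{\mathrel{\rhd_{#1}}}

\begin{document}

\title{Equivalence levels in first-order grammars via Strahler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Jan\v{c}ar bounded the equivalence level of two non-bisimilar terms of size $n$ in a first-order grammar by $c\cdot(\mathcal{E}n+n^2)$, where $c$ is elementary and $\mathcal{E}$ is Ackermannian in the size of the grammar. We remove the quadratic summand, and show that the Ackermannian constant need only multiply a Strahler number of the terms.

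For finite terms the equivalence level is at most the weighted depth of the terms plus a constant multiple of this number. Both summands are necessary. In particular, terms written with $n$ symbols satisfy a bound $d\cdot n+\K'$ in which $d$ is at most exponential and the Ackermannian constant $\K'$ is merely additive.
\end{abstract}

\section{Introduction}

S\'enizergues proved that language equivalence of deterministic pushdown automata is decidable~\cite{S01}. He then extended this result to bisimilarity of pushdown automata whose $\varepsilon$-steps have no alternatives~\cite{S05}. The same systems can be described by \emph{first-order grammars}, finite sets of labelled rules that rewrite terms at the root~\cite{C95}.

Jan\v{c}ar~\cite{J21} gave the result a quantitative form. Let $\el(T,U)$ be the \emph{equivalence level} of regular terms $T,U$, i.e., the number of rounds that Defender can survive in the bisimulation game. Let $\size(T,U)$ be the number of their subterms. For each grammar there is an elementary number $c_0$ and a computable number $\mathcal{E}$ such that
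\begin{equation}\label{eq:old}
T\not\sim U\quad\text{implies}\quad
\el(T,U)\le c_0\cdot\big(\mathcal{E}\cdot\size(T,U)+\size(T,U)^2\big).
\end{equation}
Jan\v{c}ar and Schmitz~\cite{JS19} showed that $\mathcal{E}$ is at most Ackermannian. The bisimilarity problem is Ackermann-hard~\cite{J14}, even for pushdown automata without $\varepsilon$-steps~\cite{ZYLX20}.

These results concern the dependence on the grammar, and they leave the form of~(\ref{eq:old}) unchanged. Here we study the dependence on the terms. We show that $T\not\sim U$ implies
\begin{align*}
\el(T,U)&\le c\cdot\size(T,U)+\K\cdot\str(T,U)&&\text{for regular terms, and}\\
\el(T,U)&\le \dep(T,U)+\K\cdot\str(T,U)&&\text{for finite terms,}
\end{align*}
where $c$ is elementary and $\K$ is computable. The depth is the largest number of steps needed to expose an exposable occurrence of a subterm. The number $\str(T,U)$ is a version of the Strahler number. It is always at most $\size(T,U)+1$, so the first inequality makes~(\ref{eq:old}) linear. It equals $1$ for terms built from unary symbols, and it is at most $1+\log_2 n$ for terms written with $n$ symbols.

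The coefficient $1$ of the depth is optimal, and $\str(T,U)$ cannot be replaced with a sublinear function of it. We do not determine the best coefficient $c$ for infinite terms.

\emph{Proof overview.}
We rank the subterms of $T,U$ so that, apart from a few \emph{forks}, each subterm has at most one root-successor of its own rank. Subterms of one rank thus form paths, called \emph{spines}. Starting from $(T,U)$, we construct pairs with decreasing equivalence levels. Rounds in which both sides descend through the subterms as fast as possible are charged to the depth, or to the size. Balancing shows that, up to such rounds, we get in bounded time to a pair that depends only on the neighbourhood of one subterm.

Paying this bounded time at each subterm would give a linear bound with an Ackermannian slope. The main new point is that one payment suffices for a whole spine. After this payment one side runs along the spine, and the other side is kept small by modifications that lose no levels. When the first side stops descending, we eliminate the spine by solving a fixed-point equation, and only subterms of lower ranks remain.

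\emph{Further remarks on related research.}
Balancing and the elimination of variables by regular terms originate in~\cite{S01,S05}; see also Stirling~\cite{St01}. We use them in the form given in~\cite{J21}, and Section~\ref{sec:local} adapts the balancing policy of that paper. Counting levels by partition refinements is the classical argument of Moore~\cite{M56}. Strahler numbers are surveyed in~\cite{ELS14}.

\emph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and the results imported from~\cite{J21}. Section~\ref{sec:main} states the theorem and shows its optimality. Sections~\ref{sec:plays}--\ref{sec:spines} prepare the proof, which is finished in Section~\ref{sec:final}.

\section{Basic Notions and Facts}\label{sec:prelim}

\subparagraph*{Terms and grammars.}
\emph{Terms} are ordered trees built from variables and from a finite set of ranked \emph{nonterminals}. They may be infinite, but they are always \emph{regular}, i.e., they have finitely many different subterms. By $\size(E)$ and $\size(E,F)$ we denote the number of different subterms of $E$, and of $E$ and $F$ together. The term $E\sigma$ arises by applying the substitution $\sigma$ to $E$.

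A \emph{grammar} $\G$ has a finite set $\mathcal{R}$ of rules $A(x_1,\dots,x_m)\gt{a}E$, where $a$ is an action and $E$ is a finite term over $x_1,\dots,x_m$. Such a rule yields the \emph{steps} $A(x_1,\dots,x_m)\sigma\gt{a}E\sigma$. We let $m\ge1$ bound the arities, and we write $m$ arguments whatever the actual arity is. We let $g\ge 1$ bound the sizes of the right-hand sides. As in~\cite{J21}, a number is \emph{small} if it is computable from $\G$ and elementary in the size of $\G$.

\subparagraph*{Eq-levels.}
The relation $\sim_0$ contains all pairs of terms. We put $X\sim_{k+1}Y$ if $X=Y$, or if neither term is a variable and each step of one term is matched by an equally labelled step of the other so that the results are related by $\sim_k$. \emph{Bisimilarity} $\sim$ is the intersection of all $\sim_k$. The \emph{level} of $(X,Y)$ is $\el(X,Y)=\sup\{k\mid X\sim_kY\}\le\omega$.

\begin{proposition}\label{p:basic}\hfill
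\begin{enumerate}
\item If $\el(Y,Y')>\el(X,Y)$, then $\el(X,Y')=\el(X,Y)$.
\item If $X$ reaches $X'$ in $t\le\el(X,Y)$ steps, then $Y$ reaches, by the same actions, some $Y'$ with $\el(X',Y')\ge\el(X,Y)-t$. If $0<\el(X,Y)<\omega$, then some equally labelled steps from $X$ and $Y$ lead to a pair of level $\el(X,Y)-1$.
\item We have $\el(E,F)\le\el(E\sigma,F\sigma)$. If $x\sigma\sim_kx\sigma'$ for all $x$, then $E\sigma\sim_kE\sigma'$, and even $E\sigma\sim_{k+1}E\sigma'$ when $E$ is not a variable.
\item The pairs formed from $p\ge 1$ terms have at most $p-1$ different finite levels.
\end{enumerate}
\end{proposition}
\begin{proof}
Points 1--3 are standard (cf.~\cite[Propositions 1 and 3]{J21}); the last claim of 3 follows by matching each rule with itself. For 4, if $k$ is such a level, then $\sim_{k+1}$ partitions the $p$ terms more finely than $\sim_k$.
\end{proof}

For a variable $x$ and a term $H\ne x$, the \emph{closure of $H$ at $x$} is $H^\circ=H[x/H][x/H]\cdots$. It does not contain $x$, it satisfies $H^\circ=H[x/H^\circ]$, and $\size(H^\circ)\le\size(H)$.

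\begin{proposition}\label{p:closure}
If $x\sigma\sim_kH\sigma$, then $x\sigma\sim_kH^\circ\sigma$ and $H\sigma\sim_{k+1}H^\circ\sigma$.
\end{proposition}
\begin{proof}
If $H$ is a variable, then $H^\circ=H$. Otherwise $x\sigma\sim_iH^\circ\sigma$ implies $H\sigma\sim_{i+1}H^\circ\sigma$, by Proposition~\ref{p:basic}(3), and we use induction on $i\le k$.
\end{proof}

\subparagraph*{Sink lengths, dead arguments.}
Let $\delta(A,i)$ be the least number of steps from $A(x_1,\dots,x_m)$ to $x_i$. If $x_i$ is not reachable, then the $i$-th argument of $A$ is \emph{dead}; otherwise it is \emph{live}. Let $D$ be the maximum of $1$ and all $\delta(A,i)$ for live arguments. It is at most exponential in the size of $\G$~\cite[Section 2]{J21}.

If $A(x_1,\dots,x_m)$ reaches $E$ and the $i$-th argument of $A$ is dead, then $x_i$ occurs in $E$ only inside dead arguments. Hence the relation ``to differ only inside dead arguments'' is a bisimulation.

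\subparagraph*{Imported results.}
We use the following three facts.

\begin{theorem}[{\cite[Theorem 7, Lemmas 4 and 10]{J21}}]\label{t:import}\hfill
\begin{enumerate}
\item A non-bisimilar pair of size at most $s$ has level at most $B(s)=c_0(\mathcal{E}s+s^2)$, where $c_0$ is small and $\mathcal{E}$ is computable from $\G$.
\item If $\el(E,F)=e<k=\el(E\sigma,F\sigma)$, then there are a variable $x$ and a term $H\ne x$, one reachable from $E$ and the other from $F$ in at most $e$ steps, such that $x\sigma\sim_{k-e}H\sigma$.
\item Let $(E_1\sigma,F_1\sigma),(E_2\sigma,F_2\sigma),\dots$ have finite and strictly decreasing levels. Suppose that all $E_i,F_i$ are over a fixed set of $p$ variables, and $\size(E_i,F_i)\le s+q(i-1)$. Then the length of the sequence is bounded by a number depending only on $\G,p,s,q$.
\end{enumerate}
\end{theorem}

The bound in 3 is defined in~\cite{J21} from the levels of finitely many pairs, so it is computable by~1.

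\section{Main Result (Bounds on Equivalence Levels)}\label{sec:main}

\subparagraph*{Depth.}
For finite terms we put $\dep(x)=0$ and
\[
\dep(A(T_1,\dots,T_m))=\max\{\delta(A,i)+\dep(T_i)\mid\text{the $i$-th argument of $A$ is live}\},
\]
where $\max\emptyset=0$. We let $\dep(T,U)$ be the larger of $\dep(T)$ and $\dep(U)$. The depth is at most $D$ times the height.

\subparagraph*{Strahler number.}
A \emph{ranking} of $T,U$ assigns a natural number, the \emph{rank}, to each subterm so that no root-successor of a subterm has a larger rank than this subterm. A subterm $A(V_1,\dots,V_m)$ is a \emph{fork} if $V_i$ has the same rank as the subterm itself for at least two indices $i$. We define
\[
\str(T,U)=\min_{\text{rankings}}\big(\text{number of ranks used}+\text{number of forks}\big).
\]
The constant ranking shows that $\str(T,U)\le\size(T,U)+1$, and that $\str(T,U)=1$ when all nonterminals in $T,U$ have arity at most $1$.

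For finite terms we can use the classical Strahler ranking. Leaves have rank $0$. Any other subterm gets the maximum rank of its root-successors, increased by $1$ if the maximum is attained at least twice. There are no forks, and a subterm of rank $r$ has height at least $r$ and at least $2^r$ leaves.

\begin{theorem}\label{t:main}
For each grammar $\G$ there is a small number $c$ and a computable number $\K$ such that all regular terms $T\not\sim U$ satisfy
\begin{equation}\label{eq:reg}
\el(T,U)\le c\cdot\size(T,U)+\K\cdot\str(T,U).
\end{equation}
If $T$ and $U$ are finite, then also
\begin{equation}\label{eq:fin}
\el(T,U)\le\dep(T,U)+\K\cdot\str(T,U).
\end{equation}
\end{theorem}

\begin{corollary}
There is a number $\K'$, computable from $\G$, such that for all $T\not\sim U$:
\begin{enumerate}
\item $\el(T,U)\le\K'\cdot\size(T,U)$;
\item if $T,U$ have height at most $h$, then $\el(T,U)\le\K'\cdot(h+1)$;
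\item if each of $T,U$ is written with at most $n$ symbols, then
\[
\el(T,U)\le D\cdot n+\K\cdot(1+\log_2n)\le(D+1)\cdot n+\K'.
\]
\end{enumerate}
\end{corollary}

\subparagraph*{Optimality.}
We show that both summands in~(\ref{eq:fin}) are needed.

\begin{proposition}\label{p:opt}\hfill
\begin{enumerate}
\item If $\G$ has a live argument, then for each $h$ there are terms $T,U$ of height $h$ with $\str(T,U)\le2$ and $\el(T,U)=\dep(T,U)=Dh$.
\item Let $A_1,A_2$ be nullary nonterminals of $\G$ with $\el(A_1,A_2)=k<\omega$. Then some grammar of size polynomial in that of $\G$ has, for each $h$, terms $T_h,U_h$ of height $h$ with $\size(T_h,U_h)=2h+2$ and $kh\le\el(T_h,U_h)<\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let $\delta(A,i)=D$. We nest $h$ copies of $A$ along the $i$-th argument and fill the other arguments with $x_3$. The innermost $i$-th argument is $x_1$ in $T$ and $x_2$ in $U$. A shortest path exposing it has $Dh$ steps.

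2. We add to $\G$ a nullary nonterminal $Z$ without rules. For a term $E$, let $E'$ arise by giving each nonterminal two further arguments $y_1,y_2$. For each action $a$ we add an action $\hat a$. A rule $L\gt{a}E$ is replaced with $L'\gt{a}E'$ and $L'\gt{\hat a}y_1$. If $L=A(x_1,\dots,x_m)$ has no $a$-rule, we add $L'\gt{a}Z'$ and $L'\gt{\hat a}y_2$.

Let $\el(X,Y)=j<\omega$ in the new grammar. For a finite variable-free term $V$ of $\G$ we put $V^*=V'[y_1/X,y_2/Y]$. Starred terms enable all actions, and their steps lead to starred terms (by old actions) or to $X$ or $Y$ (by new actions). Hence any two of them are related by $\sim_j$. By induction on $i$, $V_1\sim_iV_2$ then implies $V_1^*\sim_{i+j}V_2^*$. Since $X\not\sim Y$, the new actions reveal which actions $V$ enables, so $V_1^*\sim V_2^*$ implies $V_1\sim V_2$. Therefore $k+j\le\el(A_1(X,Y),A_2(X,Y))<\omega$. We put $(T_0,U_0)=(x_1,x_2)$ and $(T_{h+1},U_{h+1})=(A_1(T_h,U_h),A_2(T_h,U_h))$.
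\end{proof}

The number $k$ in point 2 has no primitive recursive bound in the size of $\G$. Indeed, input terms can be turned into nullary nonterminals, so such a bound would contradict the Ackermann-hardness~\cite{J14}. We also have $\str(T_h,U_h)\le h+1$. Thus $\K$ cannot be primitive recursive. Moreover, $\str$ cannot be replaced with a sublinear function of it, whatever primitive recursive coefficient is given to the size or to the depth.

\section{Plays, their Balancing, and Excess}\label{sec:plays}

This section sets up the bookkeeping. The \emph{excess} of a pair is the part of its level that is not covered by the first summand of~(\ref{eq:reg}) or~(\ref{eq:fin}). We show that it drops only boundedly while both sides descend as fast as possible.

\subparagraph*{The graph $\Gamma$, and expressions.}
We fix $T\not\sim U$ and a ranking attaining $\str(T,U)$. Let $\Gamma$ be the graph whose \emph{nodes} are the subterms of $T,U$, with arcs leading to the root-successors. We redirect all arcs of dead arguments to one new node, labelled by a variable and given a new least rank (shifting the other ranks). This changes neither the bisimilarity classes nor the depths of nodes, and it creates no fork. So $\Gamma$ has $n=\size(T,U)+1$ nodes, and its ranks and forks together number at most $\str(T,U)+1$. Ranks do not increase along arcs, and neither do depths when $T,U$ are finite.

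We treat nodes as fresh variables. An \emph{expression} is a regular term over these variables. It denotes the term that arises by replacing each node with the term presented by it in $\Gamma$. Levels refer to the denoted terms, whereas sizes and finiteness refer to the expressions, in which nodes are leaves. A node with label $A$ and successors $z_1,\dots,z_m$ has the same root, root-successors and steps as $A(z_1,\dots,z_m)$. Each step creates at most $g$ new subterms of an expression. By \emph{unfolding} the node we mean replacing it with $A(z_1,\dots,z_m)$.

From now on, a \emph{pair} is a pair of expressions that has a finite level. We swap its sides freely.

\subparagraph*{Plays and milestones.}
A \emph{play} from a pair $P$ of level $k$ is a sequence of pairs $P_t=(X_t,Y_t)$, $0\le t\le k$, where $P_0=P$, $\el(P_t)=k-t$, and consecutive pairs are connected by equally labelled steps. Plays exist by Proposition~\ref{p:basic}(2). If $\el(Y_t,Y')>\el(P_t)$, then we can \emph{copy} the rest of the play to a play from $(X_t,Y')$ with the same left steps. It suffices to match the right steps, using Proposition~\ref{p:basic}(1,2).

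A position $X_t$ with root $A$ \emph{sinks} if, for some live argument $i$, the next $\delta(A,i)$ rules on this side rewrite $A(x_1,\dots,x_m)$ to $x_i$. Then $X_{t+\delta(A,i)}$ is the $i$-th root-successor of $X_t$. Otherwise $X_t$ \emph{stalls}.

The left \emph{milestones from time $t$} are $X_t$ and the positions reached from it by repeated sinking, up to the first one that stalls. Right milestones are defined analogously. Unless stated otherwise, milestones are taken from time $0$. Consecutive milestones are at most $D$ rounds apart. A side is \emph{grounded} once it has had a node as a milestone; all its later milestones are nodes.

We will use the small numbers
\begin{gather*}
b=g(m+2)(D+1),\qquad j_0=1+g(D+1),\qquad j_1=j_0+g(j_0+1)D,\\
w=(2D+1)D,\qquad s_0=(2D+2)(m+1)+b+3gw.
\end{gather*}

\begin{lemma}\label{l:bal}
Let $X_t$, with root $A$, stall, and let $\el(P_t)>D$. Then there are $u\in\{1,\dots,D+1\}$, a term $E$ reachable from $A(x_1,\dots,x_m)$ in $u$ steps, and expressions $V_1,\dots,V_m$ reachable from $Y_t$ in at most $D$ steps, such that $\el(X_{t+u},E(V_1,\dots,V_m))>\el(P_{t+u})$.
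\end{lemma}
\begin{proof}
Let $k=\el(P_t)$, and let $Z_1,\dots,Z_m$ be the root-successors of $X_t$. For a live argument $i$, Proposition~\ref{p:basic}(2) gives $V_i$ with $\el(Z_i,V_i)\ge k-\delta(A,i)$. For a dead one we put $V_i=Y_t$.

We apply the next left rules to $A(x_1,\dots,x_m)$. If some $x_i$ is reached after $u\le D$ steps, then $u>\delta(A,i)$ since $X_t$ stalls, and we take $E=x_i$. Otherwise we take the term $E$ reached after $u=D+1$ steps. Then $X_{t+u}=E(Z_1,\dots,Z_m)\sim_{k-D}E(V_1,\dots,V_m)$.
\end{proof}

We call $(E(V_1,\dots,V_m),Y_{t+u})$ a \emph{balanced pair} with the \emph{pivot} $Y_t$. Its level is $\el(P_{t+u})$, and its size is at most $\size(Y_t)+b$. Its nodes are within distance $D+1$ from the nodes of the pivot. (Distances are measured along arcs.)

\subparagraph*{Near and local pairs, excess.}
A pair is \emph{near} if each side is reachable from some node in at most $D$ steps. A pair is \emph{local at} a node $z$ if it is finite, has size at most $j_1+b$, and all its nodes are within distance $D+2$ from $z$. Some small number $C$ bounds the number of pairs that are local at one node.

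An integer is \emph{cheap} if it is the level of a near pair, or if it differs by at most $s_0D+w$ from the level of a local pair. By Proposition~\ref{p:basic}(4), there are at most $c_1n$ cheap integers, for the small number
\[
c_1=(|\mathcal{R}|+1)^D+(2s_0D+2w+1)\,C.
\]
We define two versions of the \emph{excess} of a pair $P$, the second one only for finite $T,U$:
\begin{align*}
\ex_1(P)&=\text{the number of integers in $\{1,\dots,\el(P)\}$ that are not cheap},\\
\ex_2(P)&=\el(P)-\max\{\dep(z)\mid z\text{ is a node occurring in }P\}.
\end{align*}
Both are at most $\el(P)$. It suffices to bound both versions of $\ex(T,U)$ by $\K\cdot\str(T,U)$; Theorem~\ref{t:main} then holds with $c=2c_1$.

A pair $P'$ is \emph{below} $P$ if $\el(P')\le\el(P)$ and each node of $P'$ is reachable from a node of $P$. We write $P\red{e}P'$ if, moreover, $\ex(P)\le\ex(P')+e$ for both versions. The costs $e$ add up under composition, and clearly
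\begin{equation}\label{eq:drop}
\text{if $P'$ is below $P$, then }P\red{e}P'\text{ for }e=\el(P)-\el(P').
\end{equation}

\begin{lemma}\label{l:descent}
Consider a play from a finite pair $P$ of size at most $s$, in which no milestone before time $t$ stalls. Then $P_u$ is near whenever $sD\le u\le t$, and $P\red{(s+1)D}P_t$.
\end{lemma}
\begin{proof}
Since $P$ is finite, each side is grounded after at most $s$ sinkings, hence by time $sD$ if $t\ge sD$. This gives the first claim, and the bound for $\ex_1$.

For $\ex_2$ we may assume $t>(s+1)D$, by~(\ref{eq:drop}). Between two consecutive node milestones the depth drops at least by the number of rounds. The first node milestone of each side occurs in $P$. Its last milestone up to time $t$ comes after time $t-D$, and the nodes of this side at time $t$ are reachable from it. So the maximal depth of nodes has dropped at least by $t-(s+1)D$.
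\end{proof}

\section{Reaching Local Pairs}\label{sec:local}

We show that any pair of bounded size, finite or not, leads to a local pair at a bounded cost. We balance repeatedly. As long as the pivots stay above the nodes of the initial pair, Theorem~\ref{t:import}(3) limits the number of balancings. Here and later, ``computable'' means computable from $\G$ and the displayed argument, independently of $T,U$.

\begin{lemma}\label{l:local}
There is a computable $e_1(s)$ with the following property. For each pair $P$ of size at most $s$ there is $P'$ with $P\red{e_1(s)}P'$ such that
\begin{itemize}
\item $\el(P')\le D$, or
\item $\el(P')<\el(P)$ and $P'$ is local at a node reachable from a node of $P$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N$ be the set of nodes of $P$. An expression is \emph{upper} if all its nodes are in $N$. It is \emph{$j$-close}, for $j\ge1$, if it is finite, has size at most $j$, and there is a node $z$ reachable from $N$ such that the expression is $z$ or all its nodes are successors of $z$. It is \emph{$j$-good} if it is upper or $j$-close.

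Root-successors of $j$-good expressions are $j$-good. Moreover, $t$ steps turn a $j$-good expression into a $(j+gt)$-good one, as we see by considering the last node on the path, if there is any. Both facts also hold with ``close'' in place of ``good''. A balanced pair with a $j_1$-close pivot is local at a node reachable from $N$.

\emph{Phases.} A phase starts with a pair $(E(V_1,\dots,V_m),Y)$, where $E$ is a finite term with at most $j_0$ non-variable subterms, and $V_1,\dots,V_m,Y$ are $j_0$-good. The first phase starts with $P$, taking $E=x_1$.

Let the starting pair have size $s'$. We take a play from it, with left milestones from time $0$ and right milestones from time $t_1=j_0D$. Unless a left milestone stalls before $t_1$, some $V_i$ is a left milestone by time $t_1$. So, up to the first stall of a milestone, the right expression is $j_1$-good, and so is the left one from time $t_1$ on. Each of them has size at most $s''=s'+j_1$. We put $t_2=t_1+(s''+1)D$ and $t_3=t_2+(s''+1)D$.

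Suppose that a milestone stalls by time $t_3$, and consider the first such stall. If the level is at most $D$, we are done. Otherwise we balance, with a $j_1$-good pivot. If the pivot is upper, the balanced pair starts the next phase. If not, the balanced pair is local and we are done.

Suppose now that no milestone stalls by time $t_3$. Each side has more than $s''$ milestones between $t_1$ and $t_2$, and also between $t_2$ and $t_3$. If it is not grounded at the end of such an interval, then two of these milestones coincide. There are three cases.
\begin{enumerate}
\item[(a)] Neither side is grounded at $t_2$. The repeated milestones are infinite and good, hence upper. So both sides are upper at $t_2$, and this pair starts the next phase.
\item[(b)] Both sides are grounded at $t_3$. Then the pair at $t_3$ is near.
\item[(c)] One side, say the left one, is grounded at $t_2$, and the other is not grounded at $t_3$. Then $Y_u=Y_{u'}$ for some $t_2\le u<u'\le t_3$. By Proposition~\ref{p:basic}(1), $(X_{u'},X_u)$ is a near pair with the same level as $(X_{u'},Y_{u'})$.
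\end{enumerate}

The starting pairs of the phases have strictly decreasing levels. Their nodes are within distance $D+1$ from $N$, and their sizes grow at most by $2j_1+b$ per phase. Theorem~\ref{t:import}(3) thus bounds the number of phases by a computable function of $s$. This also bounds the sizes, and hence the total drop of the level. All the pairs are below $P$, so~(\ref{eq:drop}) bounds the cost.

\emph{The final descent.} In (b) and (c) we have a pair of $j_0$-close expressions. We play from it until the first stall of a milestone, which costs at most $(2j_0+1)D$ by Lemma~\ref{l:descent}. Both sides are then $j_1$-close. Either the level is at most $D$, or balancing yields the required local pair at a further cost of at most $D+1$.
\end{proof}

\section{Following Spines}\label{sec:spines}

We now pass a whole spine at a bounded cost. Lemma~\ref{l:sep} is used to turn one side of a local pair into a node. In Lemma~\ref{l:spine} this side runs along the spine. The other side can only follow it with a constant delay, leave for lower ranks, or stall; after a stall we rebuild it without losing any level.

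\begin{lemma}\label{l:sep}
There is a computable $e_2(s)$ with the following property. Let $E,F$ be finite terms with $\size(E,F)\le s$ and $e_2(s)<\el(E\sigma,F\sigma)=k<\omega$. Then there are a variable $x$ and a finite term $H$, both over the variables of $E,F$, such that $\size(x,H)\le e_2(s)$ and $k-e_2(s)\le\el(x\sigma,H\sigma)\le k$.
\end{lemma}
\begin{proof}
We prove a version for regular $E,F$, by induction on the number of their variables (which is at most $s$). Instead of finiteness we require that $H$ is built from subterms of $E,F$ by a computably bounded number of applications of nonterminals. For finite $E,F$ this gives the claim.

We have $\el(E,F)\le k$, hence $\el(E,F)\le B(s)$, and we may assume $B(s)<k$. Theorem~\ref{t:import}(2) yields $x$ and $H_0\ne x$ with $\el(x\sigma,H_0\sigma)\ge k-B(s)$; in particular, $E$ or $F$ contains a variable. The term $H_0$ is built from subterms of $E,F$ by at most $gB(s)$ applications. If $\el(x\sigma,H_0\sigma)\le k$, we are done.

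Otherwise let $\eta=[x/H_0^\circ]$, for the closure $H_0^\circ$ at $x$. By Propositions~\ref{p:closure} and~\ref{p:basic}(3), we have $V\eta\sigma\sim_{k+1}V\sigma$ for all terms $V$. So $\el(E\eta\sigma,F\eta\sigma)=k$. The terms $E\eta,F\eta$ have fewer variables, and $\size(E\eta,F\eta)\le2s+gB(s)$. The induction hypothesis gives $x'$ and $H'$ for them.

Each subterm of $E\eta,F\eta$ is $V\eta$ for a subterm $V$ of $E$, $F$ or $H_0$. Hence $H'=H\eta$, where $H$ is built from subterms of $E,F$ with at most $gB(s)$ additional applications. Since $H\sigma\sim_{k+1}H'\sigma$, we get $\el(x'\sigma,H\sigma)=\el(x'\sigma,H'\sigma)$.
\end{proof}

\subparagraph*{Leading pairs.}
We fix a rank $r$. A node is \emph{low} if its rank is less than $r$; an expression or a pair is low if all its nodes are low. A \emph{leading pair} is a pair $(z,Y)$, where $z$ is a node of rank $r$ and $Y$ is a finite expression in which each node is $z$ or low.

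A pair is an \emph{$e$-exit} if its level is at most $e$, or if its size is at most $e$ and it is
\begin{itemize}
\item low, or
\item of the form $(v,Y)$, where $v$ is a fork of rank $r$ and $Y$ is low.
\end{itemize}

\begin{lemma}\label{l:spine}
There is a computable $e_3(s)$ such that each leading pair $P$ of size at most $s$ satisfies $P\red{e_3(s)}P'$ for some $e_3(s)$-exit $P'$.
\end{lemma}
\begin{proof}
We proceed in phases, the first of which starts with $P$. Let a phase start with a leading pair $Q=(z_0,Y)$ of size at most $s'$. We take a play $Q_t=(X_t,Y_t)$ from it, with left milestones $z_0,z_1,\dots$. Let $t_L$ be the time of the first left milestone that is low, is a fork, or stalls. Let $t_R$ be the time of the stalling right milestone. Each left milestone before $t_L$ has rank $r$ and at most one arc to a node of rank $r$.

\medskip
\emph{Case 1: $t_L\le t_R+w$.} This phase will be the last one. Let $z_j$, at time $t$, be the last left milestone of rank $r$ with $t\le\min\{t_L,t_R\}$. Then $t_L-t\le w+D$, and $Q\red{(s'+1)D}Q_t$ by Lemma~\ref{l:descent}.

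We claim that each node of rank $r$ in $Y_t$ is some $z_i$ with $j-(s'+1)D\le i\le j$. Let $Y'$ be the last right milestone up to time $t$.
\begin{itemize}
\item If $Y'$ is not a node, then it is a subterm of $Y$. So $z_0$ is the only possible node of rank $r$ in $Y_t$, and $j\le t\le s'D$.
\item If $Y'$ is a low node, then $Y_t$ is low.
\item Otherwise the right side has reached $z_0$ at a time $t_0\le s'D$, where $t_0\ge1$ since $Y\ne z_0$. Since then it has stayed in rank $r$. Both sides sink by shortest paths, so it visits $z_0,z_1,\dots$ exactly $t_0$ rounds after the left side. Hence $Y'=z_i$ with $0<j-i\le t_0+D$, and the nodes of $Y_t$ are $z_i$ or its successors.
\end{itemize}

By the claim, unfolding at most $(s'+1)D$ nodes turns $Y_t$ into an expression $H$ in which each node is $z_j$ or low. Its size is computably bounded in $s'$, and $H\ne z_j$ since the level is finite. The closure $H^\circ$ at $z_j$ is low, and $\el(Y_t,H^\circ)>\el(Q_t)$ by Proposition~\ref{p:closure}.

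We copy the play to a play from $(z_j,H^\circ)$ and follow it until time $t_L$. The right side remains low and of bounded size. If $X_{t_L}$ is low or a fork, or if the level is at most $D$, we have an exit. Otherwise $X_{t_L}$ stalls, and balancing with the low pivot yields a low pair. By~(\ref{eq:drop}), getting from $Q_t$ to the exit costs at most $w+2D+1$.

\medskip
\emph{Case 2: $t_L>t_R+w$.} Let $z_i$, at time $t'$, be the last left milestone up to time $t_R$. The left side reaches $z'=z_{i+2D+1}$ at a time $t''$ with $t'+2D+1\le t''\le t'+w<t_L$.

We apply Lemma~\ref{l:bal} to the stall of the right side, with the pivot $X_{t_R}$. We obtain a time $t_1\le t'+2D$ and an expression $Y'=E(V_1,\dots,V_m)$ with $\el(Y_{t_1},Y')>\el(Q_{t_1})$. The balanced pair $(X_{t_1},Y')$ is local at $z_i$.

Unfolding $z_i,\dots,z_{i+2D}$ in turn presents $z_i$ as a finite expression whose only node of rank $r$ is one leaf $z'$, nested under $2D+1$ nonterminals. The expressions $X_{t_1},V_1,\dots,V_m$ are reached from $z_i$ in at most $2D$ steps, which cannot expose this leaf. We can thus present $X_{t_1}$ and $Y'$ as finite expressions in which each node is $z'$ or low.

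We copy the play to a play from this pair. At time $t''$ the left side is $z'$. Let $t_2\le t''$ be the first time when one of the sides is $z'$. Each node of the other side is then still $z'$ or low. After a possible swap we have a leading pair $Q'=(z',Y'')$, which starts the next phase. Its size is at most $s_0$, independently of $s'$. Its nodes are reachable from $z_i$, and $\el(Q)-t''\le\el(Q')<\el(Q)$.

\medskip
\emph{The total cost.} Levels decrease, so Case 1 eventually occurs. Let $\overline{Q}$ start the last phase. It is below $P$, and its size is at most $\max\{s,s_0\}$. It remains to bound $\ex(P)-\ex(\overline{Q})$ independently of the number of phases.

For $\ex_1$, consider a phase in Case 2. The levels at times from $s'D$ to $t_R$ belong to near pairs, by Lemma~\ref{l:descent}. The levels at times from $t_R$ to $t_2$ are within $w$ of the level of the local pair of this phase. If the phase is not the first one, we can take $s'=s_0$; the levels at times before $s_0D$ are then within $s_0D+w$ of the level of the previous local pair. All these levels are cheap, so $\ex_1(P)\le\ex_1(\overline{Q})+sD$.

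For $\ex_2$, we put $\lambda(z,Y)=\el(z,Y)-\dep(z)$ for leading pairs; hence $\lambda(P)\ge\ex_2(P)$. In Case 2 we have $\dep(z')\le\dep(z_0)-t''$ and $\dep(z_i)\le\dep(z_0)-t'$. Therefore
\[
\lambda(Q')\ge\lambda(Q)\qquad\text{and}\qquad
\ex_2(Q')\ge\el(Q)-t''-\dep(z_i)\ge\lambda(Q)-w.
\]
It follows that $\ex_2(P)\le\ex_2(\overline{Q})+w$.
\end{proof}

\begin{corollary}\label{c:exit}
There is a computable number $e_4$ with the following property. Let $P$ be local at a node $z$ of rank $r$, and let no fork of rank $r$ be within distance $D+2$ from $z$. Then $P\red{e_4}P'$ for some $e_4$-exit $P'$.
\end{corollary}
\begin{proof}
The nodes of rank $r$ within distance $D+2$ from $z$ lie on one walk $z=z_0,\dots,z_j$, where $j\le D+2$. By unfolding we make $z_j$ the only possible node of rank $r$ in $P$. The size is then at most $s=j_1+b+(m+1)(D+2)$. If $\el(P)\le e_2(s)$, we are done. Otherwise Lemma~\ref{l:sep} and~(\ref{eq:drop}) give $P\red{e_2(s)}(x,H)$, where $x$ is a node, $H$ is finite, and all their nodes are $z_j$ or low.

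If $x=z_j$, we have a leading pair. Otherwise $x$ is low, and we play from $(H,x)$; the right side remains finite and low. Within $e_2(s)D$ rounds some left milestone is a node or stalls. A node gives a low pair or a leading pair. A stall gives a level at most $D$ or a low balanced pair. All sizes and costs are computably bounded, and to a leading pair we apply Lemma~\ref{l:spine}.
\end{proof}

\section{Completing the Proof of Theorem~\ref{t:main}}\label{sec:final}

We alternate the constructions of the two previous sections. Each move has a bounded cost, and the number of moves is linear in the number of ranks and forks.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We construct a sequence of local pairs with strictly decreasing levels. Each comes with a node at which it is local, its \emph{anchor}. We stop as soon as we meet a pair of level at most $\max\{D,e_4\}$. The first local pair is obtained by applying Lemma~\ref{l:local} to the pair of nodes $(T,U)$. Given a pair $P$ with an anchor $z$ of rank $r$, we make one of two moves.
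\begin{enumerate}
\item[(A)] If a fork of rank $r$ is within distance $D+2$ from $z$, we apply Lemma~\ref{l:local} to $P$.
\item[(B)] Otherwise we take the exit given by Corollary~\ref{c:exit} and apply Lemma~\ref{l:local} to it, with one exception. Suppose that the exit is $(v,Y)$ for a fork $v$, and that an earlier move had an exit $(v,Y_0)$. Then $\el(v,Y_0)>\el(v,Y)$, so $(Y_0,Y)$ is a low pair with the same level as $(v,Y)$. In this case we apply Lemma~\ref{l:local} to $(Y_0,Y)$.
\end{enumerate}
The ranks of anchors do not increase. If two consecutive anchors have the same rank, then the latter is reachable from the former.

\emph{The cost of a move.} The exceptional replacement preserves the level, and hence $\ex_1$. It never occurs for finite $T,U$. Indeed, after an exit $(v,Y_0)$ all anchors of rank $r$ are reachable from $v$. The fork in a later exit is reachable from the respective anchor by a nonempty path, so it differs from $v$ when $\Gamma$ is acyclic. Lemma~\ref{l:local} is applied only to pairs of size at most $s=\max\{j_1+b,2e_4\}$. Thus each move, as well as the initial application of that lemma, decreases either version of the excess at most by $e_5=e_4+e_1(s)$.

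\emph{The number of moves} (B). Let $\Gamma$ have $p$ ranks and $f$ forks. Each move (B) is the last move, or decreases the rank of the anchor, or has a fork in its exit for the first time. There are thus at most $p+f$ of them.

\emph{The number of moves} (A). We fix a rank $r$, with $f_r$ forks. The anchors of rank $r$ lie on one walk through nodes of rank $r$. We cut this walk after each visit of a fork. Each piece starts at the first anchor of rank $r$ or at a successor of a fork, and it follows the unique walk in rank $r$ from there towards the first fork. There are at most $1+mf_r$ such walks. Each contains at most $D+3$ nodes that have a fork of rank $r$ within distance $D+2$. A node is the anchor of at most $C$ pairs in our sequence, since their levels differ. Summing over the ranks, we get at most $C(D+3)(p+mf)$ moves (A).

The final pair has excess at most $\max\{D,e_4\}$. So both versions of the excess satisfy
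\[
\ex(T,U)\le\max\{D,e_4\}+e_5\cdot\big(1+p+f+C(D+3)(p+mf)\big).
\]
Since $p+f\le\str(T,U)+1\le2\str(T,U)$, this is at most $\K\cdot\str(T,U)$ for a number $\K$ computable from $\G$. Finally,
\[
\el(T,U)\le c_1n+\ex_1(T,U)\le2c_1\cdot\size(T,U)+\ex_1(T,U),
\]
and $\el(T,U)=\dep(T,U)+\ex_2(T,U)$ for finite terms. This proves~(\ref{eq:reg}) and~(\ref{eq:fin}).
\end{proof}

\emph{Remark.}
The bounds in Theorem~\ref{t:import}(3) and Lemma~\ref{l:sep} arise by iterating a polynomial once per variable, and we have composed a fixed number of such bounds. Hence $\K$ is elementary in $\mathcal{E}$ and the size of $\G$, and it is at most Ackermannian by~\cite{JS19}.

\end{document}
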